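\documentclass[10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumitem}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\nm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\spn}{span}
\numberwithin{equation}{section}

\title[The dimension of weakly closed subgroups]{The dimension of weakly closed subgroups of Banach spaces and quasi-reflexivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

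\begin{document}

\begin{abstract}
Let $X$ be a separable Banach space, and call an additive subgroup of $X$ line-free if it contains no one-dimensional linear subspace. We prove that $X$ contains weakly closed line-free subgroups of every covering dimension, including strongly infinite-dimensional ones, unless $X$ is quasi-reflexive, in which case all such subgroups have dimension at most one. We also show that $\ell_2$ contains closed totally disconnected subgroups of every dimension.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An additive subgroup of a real Banach space $X$ is called \emph{line-free} if it contains no one-dimensional linear subspace. A subset of $X^*$ is \emph{total} if it separates the points of $X$. To a total sequence $(f_i)_i\subseteq X^*$ we associate the groups of integer and of rational points,
\begin{equation}\label{eq:GE}
G=\{x\in X: f_i(x)\in\Z \text{ for all } i\},\qquad E=\{x\in X: f_i(x)\in\Q \text{ for all } i\}.
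\end{equation}
The group $G$ is weakly closed and line-free. Conversely, if $X$ is separable then every weakly closed line-free subgroup of $X$ lies in such a group $G$. In particular it is \emph{totally disconnected}, meaning that clopen sets separate its points. All subgroups will carry the norm topology, and $\dim$ denotes the covering dimension.

Closed line-free subgroups of $\R^n$ are discrete. In infinite dimensions this fails, and the argument of Erd\H{o}s \cite{erdos} shows that $\{x\in\ell_2: ix_i\in\Z\text{ for all }i\}$ has dimension one. The topological classification of closed subgroups of Banach spaces was taken up in \cite{dg,adg,dgk}. Ancel, Dobrowolski and Grabowski \cite{adg} proved that $X$ has a nondiscrete zero-dimensional closed subgroup exactly when it contains an isomorphic copy of $c_0$. Dobrowolski, Grabowski and Kawamura \cite{dgk} proved that in a separable reflexive space, every nondiscrete weakly closed line-free subgroup is homeomorphic to complete Erd\H{o}s space, and so is one-dimensional. Dijkstra and van Mill \cite{dvm} disproved a conjecture from \cite{dgk} by finding a weakly closed line-free subgroup of $c$ of a new topological type. Their group is again one-dimensional.

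These results leave open the problem of which dimensions a weakly closed line-free subgroup of a separable Banach space can have. If the functionals that are integer-valued on the group span a norming subspace of $X^*$, then a Kadec renorming shows that its dimension is at most one (cf.~\cite{adg,dgk}). To our knowledge, no bound was available without this hypothesis, and no example of dimension greater than one had been found. Total disconnectedness alone gives no bound. There are totally disconnected Polish spaces of every finite dimension \cite{mazurkiewicz} and strongly infinite-dimensional ones \cite{rsw,pol}, and van Mill \cite{vanmill} constructed totally disconnected, but incomplete, topological groups of every finite dimension.

We solve the problem in every separable Banach space. Recall that $X$ is \emph{quasi-reflexive} if $X^{**}/X$ is finite-dimensional. Strong infinite-dimensionality is recalled in Definition~\ref{def:essential}.

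\begin{theorem}\label{thm:main}
Let $X$ be a separable Banach space.
\begin{enumerate}[label=(\roman*)]
\item If $X$ is quasi-reflexive, then every weakly closed line-free subgroup of $X$ has dimension at most one.
\item If $X$ is not quasi-reflexive, then $X$ contains a weakly closed line-free subgroup of dimension $n$ for every $n\in\N$, and also a strongly infinite-dimensional one.
\end{enumerate}
\end{theorem}

Part (i) reduces to the norming case. The new part is (ii), which applies for instance to $c_0$, $\ell_1$, $L_1[0,1]$ and $C[0,1]$. It rests on a connection between dimension and the weak$^*$ derived sets of Banach \cite{banach}. For a total linear subspace $F\subseteq X^*$, put $F^{(0)}=F$, and let $F^{(k+1)}$ be the space of limits of weak$^*$ convergent sequences in $F^{(k)}$. Define
\[
\ord F=\min\{k: F^{(k)}=X^*\}\quad\text{and}\quad \nu(F)=\min\{k: F^{(k)}\text{ is norm dense in }X^*\},
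\]
where $k$ runs over the non-negative integers and $\min\emptyset=\infty$. Clearly $\nu(F)\leq\ord F\leq\nu(F)+1$. Total subspaces of order greater than one exist precisely when the separable space $X$ is not quasi-reflexive \cite{petunin,dl}, and then all finite orders occur \cite{godun,ost87}. Saint-Raymond \cite{sr} related the order to the Borel class of the inverse of an injective operator. We refer to \cite{ostsurvey} for a survey. The next theorem shows that the order also determines a covering dimension, to within one.

\begin{theorem}\label{thm:order}
Let $(e_i,f_i)_{i\in\N}$ be a biorthogonal system in a separable Banach space $X$, such that $(f_i)_i$ is total and $\sum_i\nm{e_i}<\infty$. Put $F=\spn\{f_i:i\in\N\}$, and define $G$ and $E$ by \eqref{eq:GE}. Then
\[
\nu(F)\leq\dim G\leq\dim E\leq\ord F.
\]
If $X$ has the Schur property, for example if $X=\ell_1$, then the four numbers are equal.
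\end{theorem}

Finally, the bound in Theorem~\ref{thm:main}~(i) does not extend to totally disconnected subgroups that are only norm closed, even in Hilbert space.

\begin{theorem}\label{thm:hilbert}
The space $\ell_2$ contains a closed totally disconnected subgroup of dimension $n$ for every $n\in\N$, and also a strongly infinite-dimensional one.
\end{theorem}

Section~\ref{sec:prelim} collects the facts about derived sets and dimension that we use, and introduces the space from which all our lower bounds are obtained. Theorem~\ref{thm:order} is proved in Section~\ref{sec:biorth} and is applied in Section~\ref{sec:nonqr} to prove Theorem~\ref{thm:main}. Section~\ref{sec:hilbert} contains the proof of Theorem~\ref{thm:hilbert}.

\section{Notation and preliminary results}\label{sec:prelim}

We write $\N=\{1,2,\ldots\}$, and $B_X$ for the closed unit ball of $X$. The linear span of a set is denoted by $\spn$, and linear subspaces are not assumed to be closed. We rely on two theorems from Banach space theory. The two parts of the first are due to Banach \cite[p.~124]{banach} and Petunin \cite{petunin}, respectively (see also \cite[Theorems 1.3 and 2.3]{ostsurvey}).

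\begin{theorem}\label{thm:banach}
Let $X$ be a separable Banach space and let $F\subseteq X^*$ be a total subspace.
\begin{enumerate}[label=(\roman*)]
\item If $F^{(1)}=F$ then $F=X^*$.
\item If $X$ is quasi-reflexive then $F^{(1)}=X^*$.
\end{enumerate}
\end{theorem}

The second is from \cite[p.~362]{dj} (see also \cite[Theorem 2.11]{ostsurvey}).

\begin{theorem}[Davis and Johnson]\label{thm:dj}
If $X$ is not quasi-reflexive, then there are $M>0$ and a basic sequence $(z_i)_{i\geq0}$ in $X$ such that $\inf_i\nm{z_i}>0$ and
\[
\Big\lVert\sum_{i=j}^k z_{i(i+1)/2+j}\Big\rVert\leq M\quad\text{whenever } 0\leq j\leq k.
\]
\end{theorem}

Thus $(z_i)_i$ splits into infinitely many disjoint subsequences whose partial sums have norm at most $M$. We call these subsequences the \emph{rows}.

Let $X$ be separable and let $F\subseteq X^*$ be a total subspace. For $k\in\N$ we define a norm on $X$ by
\begin{equation}\label{eq:normk}
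|x|_k=\sup\{f(x): f\in F^{(k-1)}\cap B_{X^*}\}.
\end{equation}
Note that $|x|_k\leq\nm x$. The next two lemmas are standard.

\begin{lemma}\label{lm:dual}
The dual of the normed space $(X,|\cdot|_k)$ is $F^{(k)}$. Moreover, $|\cdot|_k$ is equivalent to $\nm\cdot$ if and only if $F^{(k)}=X^*$.
\end{lemma}
\begin{proof}
By the bipolar theorem, the dual unit ball of $|\cdot|_k$ is the weak$^*$ closure of $F^{(k-1)}\cap B_{X^*}$. The first assertion follows, because $B_{X^*}$ is weak$^*$ metrisable and weak$^*$ convergent sequences are bounded. If $F^{(k)}=X^*$, then the unit ball of $|\cdot|_k$ is weakly bounded, hence bounded, and so the norms are equivalent. The converse follows from the first assertion.
\end{proof}

\begin{lemma}\label{lm:characters}
If $H$ is a weakly closed line-free subgroup of a separable Banach space $X$, then there is a total sequence $(f_i)_i\subseteq X^*$ such that $f_i(H)\subseteq\Z$ for all $i$.
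\end{lemma}
\begin{proof}
Put $H^\#=\{f\in X^*: f(H)\subseteq\Z\}$. If $x\notin H$, then there is a bounded operator $S\colon X\to\R^r$ such that $Sx\notin\overline{S(H)}$. By the structure of closed subgroups of $\R^r$, some linear functional on $\R^r$ is integer-valued on $\overline{S(H)}$ but not at $Sx$. Hence $f(x)\notin\Z$ for some $f\in H^\#$. It follows that the linear subspace $\bigcap_{f\in H^\#}\ker f$ lies in $H$, and so it is trivial. As $X\setminus\{0\}$ is Lindel\"of, $H^\#$ has a countable total subset.
\end{proof}

We turn to dimension, for which our reference is \cite{engelking}. Let $Y$ be a separable metrisable space.

\begin{definition}\label{def:essential}
A finite or infinite sequence $(A_k,B_k)_k$ of pairs of disjoint closed subsets of $Y$ is \emph{essential} if $\bigcup_k(U_k\cup V_k)\neq Y$ whenever, for each $k$, the sets $U_k\supseteq A_k$ and $V_k\supseteq B_k$ are open and disjoint. The space $Y$ is \emph{strongly infinite-dimensional} if it has an infinite essential sequence.
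\end{definition}

By \cite[Theorem 1.7.9]{engelking}, $\dim Y\geq n$ if and only if $Y$ has an essential sequence of length $n$. The pairs of opposite faces of the Hilbert cube $[0,1]^\N$ form an essential sequence, by Brouwer's theorem and compactness. We also use the fact that every subspace of the product of $\R^n$ and a zero-dimensional separable metrisable space has dimension at most $n$.

We now define a space $\Omega$ which will be mapped into our groups. It is a version of the classical diagonal construction of totally disconnected spaces of large dimension \cite{mazurkiewicz,rsw,pol}. Put $C=\{0,1\}^\N$ and $P=C\times[0,1]^\N$. Points of $P$ are written as $(y,t)$, and $t_k$ also denotes the corresponding coordinate function on $P$. The family $\cK$ of compact subsets of $P$ that project onto $C$ is compact in the Hausdorff metric, so there is a continuous surjection $y\mapsto K_y$ from $C$ onto $\cK$. The set
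\[
D=\{(y,t)\in P:(y,t)\in K_y\}
\]
is compact, and each section $D_y=\{t:(y,t)\in D\}$ is nonempty. Let $\Omega$ consist of the points $(y,t)\in D$ for which $t$ is the lexicographically least element of $D_y$, that is,
\begin{equation}\label{eq:lex}
t_k=\min\{s_k: s\in D_y\text{ and } s_j=t_j\text{ for all }j<k\}\quad\text{for every }k\in\N.
\end{equation}
By compactness, $\Omega$ has exactly one point above each $y\in C$.

\begin{lemma}\label{lm:essential}
Let $I=\{1,\ldots,n\}$ or $I=\N$. Suppose that $\Phi\colon\Omega\to Y$ and $u_k\colon Y\to\R$, $k\in I$, are continuous, and that $|u_k\circ\Phi-t_k|\leq\frac14$ on $\Omega$ for all $k\in I$. Then $\dim Y\geq n$ in the first case, and $Y$ is strongly infinite-dimensional in the second.
\end{lemma}
\begin{proof}
We show that the pairs $A_k=\{u_k\leq\frac13\}$, $B_k=\{u_k\geq\frac23\}$, $k\in I$, form an essential sequence. Suppose that $U_k\supseteq A_k$ and $V_k\supseteq B_k$ are disjoint open sets with $\bigcup_k(U_k\cup V_k)=Y$. The sets $\Phi^{-1}(U_k)$ and $\Phi^{-1}(V_k)$ are disjoint and open in $\Omega$, with $t_k<\frac{11}{12}$ on the first and $t_k>\frac1{12}$ on the second. Hence neither of the sets
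\[
\Phi^{-1}(U_k)\cup\{(y,t)\in P:t_k=0\}\quad\text{and}\quad\Phi^{-1}(V_k)\cup\{(y,t)\in P:t_k=1\}
\]
meets the closure of the other. As $P$ is metrisable, they have disjoint open neighbourhoods $U_k'$ and $V_k'$ in $P$. The compact set $K=P\setminus\bigcup_k(U_k'\cup V_k')$ is disjoint from $\Omega$. It meets every cube $\{y\}\times[0,1]^\N$, since the pairs of opposite faces form an essential sequence. So $K=K_y$ for some $y\in C$. But the point of $\Omega$ above $y$ belongs to $D$, and therefore to $K_y$, which is a contradiction.
\end{proof}

For $k\geq0$, let $\cH_k$ be the vector space of functions $h\colon P\to\R$ which depend only on $t_1,\ldots,t_k$ and on finitely many coordinates of $y$, and which are Lipschitz in $(t_1,\ldots,t_k)$. These functions are continuous, and those in $\cH_0$ have finite range. The lexicographic choice in \eqref{eq:lex} allows us to eliminate the real variables one at a time.

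\begin{lemma}\label{lm:expand}
Let $k\in\N$ and $h\in\cH_k$. There are functions $h_m\in\cH_{k-1}$, $m\in\N$, with values in $h(P)$, such that the differences $\psi_m=h_m-h_{m-1}$, where $h_0=0$, satisfy the following.
\begin{enumerate}[label=(\roman*)]
\item $\sum_m\psi_m(z)=h(z)$ for every $z\in\Omega$.
\item The map $z\mapsto(\psi_m(z))_m$ is bounded and continuous from $\Omega$ into $\ell_1$.
\item If $h=t_k$ then $\psi_m\geq0$ for all $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $y\in C$ and $\tau\in[0,1]^{k-1}$, put
\[
\lambda(y,\tau)=\min\big(\{1\}\cup\{s_k:s\in D_y\text{ and }(s_1,\ldots,s_{k-1})=\tau\}\big).
\]
For $a<1$ the set $\{\lambda\leq a\}$ is a projection of a compact subset of $D$, so $\lambda$ is lower semicontinuous. Consequently the functions
\[
\lambda_m(y,\tau)=\inf\{\lambda(y',\tau')+m\nm{\tau-\tau'}_\infty:\ \tau'\in[0,1]^{k-1},\ y'\in C,\ y'_i=y_i\text{ for }i\leq m\}
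\]
increase pointwise to $\lambda$. They take values in $[0,1]$, and they belong to $\cH_{k-1}$ when regarded as functions on $P$ with $\tau=(t_1,\ldots,t_{k-1})$. By \eqref{eq:lex}, $\lambda=t_k$ on $\Omega$.

Define $h_m(y,\tau)=h(y,\tau,\lambda_m(y,\tau))$. Then $h_m\in\cH_{k-1}$, and (i) and (iii) hold. If $\kappa$ is a Lipschitz constant of $h$ in the variable $t_k$, then on $\Omega$ we have
\[
\sum_{m>N}|\psi_m|\leq\kappa(t_k-\lambda_N)\quad\text{for all }N\in\N.
\]
In particular $\sum_m|\psi_m|\leq\nm h_\infty+\kappa$. The right-hand side of the displayed inequality is continuous and tends to zero pointwise on $\Omega$. So, given $z\in\Omega$ and $\epsilon>0$, there is $N$ such that $\sum_{m>N}|\psi_m|<\epsilon$ on a neighbourhood of $z$ in $\Omega$. As each $\psi_m$ is continuous, (ii) follows.
\end{proof}

\section{Groups defined by a biorthogonal system}\label{sec:biorth}

In this section we prove Theorem~\ref{thm:order}. The upper bound does not require biorthogonality. It is obtained by iterating the idea behind Kadec's renorming theorem, and each iteration costs one real coordinate.

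\begin{proposition}\label{prop:upper}
Let $X$ be separable, let $(f_i)_i\subseteq X^*$ be total and put $F=\spn\{f_i:i\in\N\}$. If $n\in\N$ and $F^{(n)}=X^*$, then the group $E$ in \eqref{eq:GE} satisfies $\dim E\leq n$.
\end{proposition}
\begin{proof}
Fix a dense sequence $(a_l)_l$ in $X$, and use the norms \eqref{eq:normk} to define
\[
\varphi_k(x)=\sum_{l=1}^\infty2^{-l}\min(1,|x-a_l|_k),\qquad J(x)=\big((f_i(x))_i,\varphi_1(x),\ldots,\varphi_n(x)\big).
\]
The map $J\colon E\to\Q^\N\times\R^n$ is continuous and injective, and it suffices to show that its inverse is continuous. Suppose that $J(x_j)\to J(x)$. Then $f(x_j)\to f(x)$ for all $f\in F^{(0)}$.

Assume that $1\leq k\leq n$ and that $f(x_j)\to f(x)$ for all $f\in F^{(k-1)}$. By \eqref{eq:normk},
\[
\liminf_j|x_j-a_l|_k\geq|x-a_l|_k\quad\text{for every }l.
\]
Since $\varphi_k(x_j)\to\varphi_k(x)$, Fatou's lemma gives $\min(1,|x_j-a_l|_k)\to\min(1,|x-a_l|_k)$ for every $l$. Given $\epsilon\in(0,1)$, we choose $l$ with $\nm{x-a_l}<\epsilon$ and obtain $\limsup_j|x_j-x|_k\leq2\epsilon$. Thus $|x_j-x|_k\to0$, and by Lemma~\ref{lm:dual}, $f(x_j)\to f(x)$ for all $f\in F^{(k)}$.

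By induction $|x_j-x|_n\to0$. Since $F^{(n)}=X^*$, Lemma~\ref{lm:dual} yields $\nm{x_j-x}\to0$.
\end{proof}

For the remainder of the section, $X$, $(e_i,f_i)_i$, $F$ and $G$ are as in Theorem~\ref{thm:order}. The lower bound will come from the next proposition, which recovers the coordinate $t_k$ of $\Omega$ from a linear functional on $G$.

\begin{proposition}\label{prop:realise}
Let $k\in\N$, let $\xi\in X^{**}$ vanish on $F^{(k-1)}$, and let $g_1,\ldots,g_r\in X^*$ and $\epsilon>0$. Then there is a continuous map $\Phi\colon\Omega\to G$ such that, on $\Omega$,
\[
\nm\Phi\leq\nm\xi+\epsilon\quad\text{and}\quad|g_j\circ\Phi-\xi(g_j)t_k|\leq\epsilon\quad\text{for }j=1,\ldots,r.
\]
\end{proposition}

We first construct maps whose coordinates are locally constant, and afterwards round these coordinates to integers. Call a map $\Psi\colon\Omega\to X$ \emph{$N$-admissible} if it is continuous, $f_i\circ\Psi$ has finite range for every $i$, and $f_i\circ\Psi=0$ for $i\leq N$. For $k\geq0$, call a set $W\subseteq X$ \emph{$k$-null} if it is bounded and convex, and every finite subset of $F^{(k)}$ has a common zero in $W$.

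\begin{lemma}\label{lm:admissible}
Let $k\geq0$, let $W$ be $k$-null, and let $N\in\N$ and $\epsilon>0$.
\begin{enumerate}[label=(\alph*)]
\item If $h\in\cH_k$, then there are $w\in W$ and an $N$-admissible map $\Psi$ such that $\nm{\Psi-hw}\leq\epsilon$ on $\Omega$.
\item If $(\psi_m)_m\subseteq\cH_k$ and $z\mapsto(\psi_m(z))_m$ is continuous from $\Omega$ into $\ell_1$, then there are $(w_m)_m\subseteq W$ and an $N$-admissible map $\Psi$ such that $\nm{\Psi-\sum_m\psi_mw_m}\leq\epsilon$ on $\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $k$. For $k=0$, statement (a) holds with $\Psi=hw$, where $w\in W$ is a common zero of $f_1,\ldots,f_N$.

Next we show that (a) implies (b) for the same $k$. For each $m$, choose $w_m\in W$ and an $(N+m)$-admissible map $\Psi_m$ with $\nm{\Psi_m-\psi_mw_m}\leq2^{-m}\epsilon$. Put
\[
\Psi=\sum_m\Psi_m=\sum_m\psi_mw_m+\sum_m(\Psi_m-\psi_mw_m).
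\]
The first series on the right defines a continuous map, because $(w_m)_m$ is bounded and $(\psi_m)_m$ is continuous into $\ell_1$. The second converges uniformly and has norm at most $\epsilon$. For each $i$ we have $f_i\circ\Psi=\sum_{m<i-N}f_i\circ\Psi_m$, so $\Psi$ is $N$-admissible.

Finally, let $k\geq1$ and assume (b) for $k-1$. We prove (a) for $k$. Write $h=\sum_m\psi_m$ on $\Omega$ as in Lemma~\ref{lm:expand}, choose $R>0$ with $\sum_m|\psi_m|\leq R$ on $\Omega$, and put $\eta=\frac{\epsilon}{2R}$. By Lemma~\ref{lm:dual}, the origin lies in the weak closure of $W$ in the normed space $(X,|\cdot|_k)$. As $W$ is convex, Mazur's theorem gives $w\in W$ with $|w|_k<\eta$. If $S\subseteq F^{(k-1)}$ is a finite-dimensional subspace, then by the Hahn--Banach theorem
\[
\operatorname{dist}\Big(w,\bigcap_{f\in S}\ker f\Big)=\sup\{f(w):f\in S\cap B_{X^*}\}\leq|w|_k<\eta.
\]
Therefore the ball $W'=\{x\in X:\nm{x-w}<\eta\}$ is $(k-1)$-null. By (b) for $k-1$, there are $w_m\in W'$ and an $N$-admissible map $\Psi$ with $\nm{\Psi-\sum_m\psi_mw_m}\leq\frac\epsilon2$. Then
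\[
\nm{\Psi-hw}\leq\frac\epsilon2+\sum_m|\psi_m|\,\nm{w_m-w}\leq\frac\epsilon2+R\eta=\epsilon.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:realise}]
Let $\delta>0$. By Helly's lemma, the set
\[
W=\{w\in X:\nm w\leq\nm\xi+\delta\text{ and }g_j(w)=\xi(g_j)\text{ for }j=1,\ldots,r\}
\]
contains a vector which agrees with $\xi$ on any given finite subset of $X^*$. So $W$ is $(k-1)$-null. Write $t_k=\sum_m\psi_m$ on $\Omega$ as in Lemma~\ref{lm:expand}, with $\psi_m\geq0$, and choose $N$ with $\sum_{i>N}\nm{e_i}\leq\delta$. Lemma~\ref{lm:admissible}~(b) provides $w_m\in W$ and an $N$-admissible map $\Psi$ within distance $\delta$ of $\Theta:=\sum_m\psi_mw_m$. Note that $\nm\Theta\leq\nm\xi+\delta$ and $g_j\circ\Theta=\xi(g_j)t_k$.

Let $\rho_i(z)\in[0,1)$ be the fractional part of $f_i(\Psi(z))$. The function $f_i\circ\Psi$ is continuous with finite range, so $\rho_i$ is locally constant. Also $\rho_i=0$ for $i\leq N$. Hence
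\[
\Phi=\Psi-\sum_{i>N}\rho_ie_i
\]
is continuous and satisfies $\nm{\Phi-\Theta}\leq2\delta$. By biorthogonality, $f_i\circ\Phi=f_i\circ\Psi-\rho_i$ is integer-valued for each $i$, so $\Phi$ maps into $G$. It remains to take $\delta$ so small that $3\delta\leq\epsilon$ and $2\delta\nm{g_j}\leq\epsilon$ for all $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
The Banach space $X^*$ is infinite-dimensional and $F$ is spanned by a sequence, so $\ord F\geq1$. Since $G\subseteq E$, Proposition~\ref{prop:upper} gives $\dim G\leq\dim E\leq\ord F$.

Let $n\in\N$ satisfy $n\leq\nu(F)$. We claim that $F^{(k-1)}$ is not norm dense in $F^{(k)}$ for $1\leq k\leq n$. Otherwise $|\cdot|_{k+1}=|\cdot|_k$, so $F^{(k+1)}=F^{(k)}$ by Lemma~\ref{lm:dual}, and $F^{(k)}=X^*$ by Theorem~\ref{thm:banach}~(i). Then $\nu(F)\leq k-1$, a contradiction.

We can therefore choose $\xi_k\in X^{**}$ which vanishes on $F^{(k-1)}$ but not on $F^{(k)}$, for $k=1,\ldots,n$. These functionals are linearly independent, so there are $g_1,\ldots,g_n\in X^*$ with $\xi_k(g_j)=\delta_{jk}$. Let $\Phi_k\colon\Omega\to G$ be given by Proposition~\ref{prop:realise} for $\xi_k$, $g_1,\ldots,g_n$ and $\epsilon=\frac1{4n}$. The map $\Phi=\Phi_1+\dots+\Phi_n$ takes values in $G$ and satisfies $|g_j\circ\Phi-t_j|\leq\frac14$ for $j\leq n$. By Lemma~\ref{lm:essential}, $\dim G\geq n$. This proves that $\dim G\geq\nu(F)$.

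Finally, suppose that $k:=\nu(F)<\ord F$. Then there are unit vectors $x_j$ such that $f(x_j)\to0$ for all $f\in F^{(k)}$. Indeed, if $k=0$ we take $x_j\in\bigcap_{i\leq j}\ker f_i$, and if $k\geq1$ then Lemma~\ref{lm:dual} allows us to arrange that $|x_j|_k\to0$. As $F^{(k)}$ is norm dense, $(x_j)_j$ is weakly null. Thus $X$ fails the Schur property.
\end{proof}

\section{Non-quasi-reflexive spaces}\label{sec:nonqr}

To obtain a group of dimension exactly $n$ from Theorem~\ref{thm:order}, we need a subspace $F$ with $\nu(F)=\ord F=n$. Total subspaces of large order were built from the Davis--Johnson sequence by Godun \cite{godun} and Ostrovskii \cite{ost87}, and trees were used for the same purpose in $c_0^*$ by Humphreys and Simpson \cite{hs}. The construction below follows their pattern. We give the details because we must compute $\nu(F)$ as well as $\ord F$.

For $n\in\N$, let $T_n$ be the set of sequences of positive integers of length at most $n$, including the empty sequence $\emptyset$. We write $|s|$ for the length of $s$, $sm$ for the sequence $s$ followed by $m$, and $r\preceq s$ if $r$ is an initial segment of $s$. A node $s\in T_n$ is a \emph{leaf} if $|s|=n$, and an \emph{inner node} otherwise.

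Suppose that $X$ is not quasi-reflexive, and take $(z_i)_i$ and $M$ from Theorem~\ref{thm:dj}. Divide the rows into infinitely many infinite families, and reserve one family for each $n\in\N$. Now fix $n$. Assign distinct rows of the $n$th family to the inner nodes of $T_n$, leaving one row unused, and let $v_\emptyset$ be a vector from the unused row. Choose numbers $\delta_s>0$, indexed by the inner nodes, with $\sum_s\delta_s<\infty$. For an inner node $s$ and $m\in\N$, let $v_{sm}$ be $\delta_s$ times the $m$th vector in the row of $s$.

In the order inherited from $(z_i)_i$, the vectors $v_s$, $s\in T_n$, form a Schauder basis of their closed linear span $Z_n$. Let $v_s^*\in Z_n^*$ be the coordinate functionals. For every inner node $s$ we have
\begin{equation}\label{eq:rows}
\sup_N\Big\lVert\sum_{m=1}^Nv_{sm}\Big\rVert\leq M\delta_s.
\end{equation}
Moreover $\inf_m\nm{v_{sm}}>0$, and so
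\begin{equation}\label{eq:null}
v_{sm}^*\to0\quad\text{weak}^*\text{ as }m\to\infty.
\end{equation}
Define
\[
p_s=\sum_{r\preceq s}v_r^*\quad\text{for }s\in T_n,\qquad F_n=\spn\{p_s:s\text{ is a leaf of }T_n\}\subseteq Z_n^*.
\]

\begin{proposition}\label{prop:tree}
The subspace $F_n$ is total, $F_n^{(n)}=Z_n^*$, and $v_\emptyset^*$ is not in the norm closure of $F_n^{(n-1)}$. In particular, $\nu(F_n)=\ord F_n=n$.
\end{proposition}
\begin{proof}
By \eqref{eq:null}, $p_{sm}\to p_s$ weak$^*$ for every inner node $s$. Hence $p_s\in F_n^{(n-|s|)}$ for all $s\in T_n$. The functionals $p_s$, $s\in T_n$, span the total space $V=\spn\{v_s^*:s\in T_n\}$, so $F_n$ is total.

Denote the nodes of length one by $(m)$, and for $f\in V$ put
\[
\alpha(f)=f(v_\emptyset)-\sum_mf(v_{(m)}).
\]
The sum has finitely many nonzero terms, and $\alpha$ is bounded on $V$ by \eqref{eq:rows}. We have $\alpha(p_\emptyset)=1$ and $\alpha(p_s)=0$ for $s\neq\emptyset$, so
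\[
\ker\alpha=\spn\{p_s:s\neq\emptyset\}\subseteq F_n^{(n-1)}.
\]
Since $\alpha(v_{(m)}^*)=-1$, the functionals $f+\alpha(f)v_{(m)}^*$ belong to $\ker\alpha$ for every $f\in V$. By \eqref{eq:null} they converge weak$^*$ to $f$, and their norms are at most $c\nm f$ for a constant $c$ independent of $f$ and $m$. Thus
\[
|f(x)|\leq c\nm f\,|x|_n\quad\text{for all }f\in V\text{ and }x\in Z_n,
\]
where $|\cdot|_n$ is the norm \eqref{eq:normk} associated with $F_n$. Since $(v_s)_s$ is a basis, each element of $Z_n^*$ is the weak$^*$ limit of a bounded sequence in $V$, and is therefore continuous for $|\cdot|_n$. By Lemma~\ref{lm:dual}, $F_n^{(n)}=Z_n^*$.

For $1\leq l\leq n$, let $\Sigma_l$ be the space of those $f\in Z_n^*$ such that the series $\sum_mf(v_{sm})$ converges to $f(v_s)$ whenever $|s|<l$. This space is norm closed by \eqref{eq:rows}. For a leaf $r$, the value $p_r(v_s)$ is $1$ if $s\preceq r$ and $0$ otherwise, so $F_n\subseteq\Sigma_n$.

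Let $2\leq l\leq n$, and suppose that $(g_j)_j\subseteq\Sigma_l$ converges weak$^*$ to $g$. Put $b=\sup_j\nm{g_j}$. If $|s|<l-1$ then $|sm|<l$, and \eqref{eq:rows} gives
\[
|g_j(v_{sm})|=\Big|\sum_ig_j(v_{smi})\Big|\leq bM\delta_{sm}\quad\text{for all }j\text{ and }m.
\]
Since $\sum_m\delta_{sm}<\infty$, dominated convergence lets us pass to the limit in $g_j(v_s)=\sum_mg_j(v_{sm})$. Hence $g\in\Sigma_{l-1}$. It follows that $F_n^{(n-1)}\subseteq\Sigma_1$, whereas $v_\emptyset^*\notin\Sigma_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) By Lemma~\ref{lm:characters}, a weakly closed line-free subgroup of $X$ is contained in the group $E$ associated with some total sequence. The span $F$ of this sequence satisfies $F^{(1)}=X^*$ by Theorem~\ref{thm:banach}~(ii), so $\dim E\leq1$ by Proposition~\ref{prop:upper}.

(ii) Fix $n\in\N$, and choose numbers $\epsilon_s>0$, indexed by the leaves of $T_n$, with $\sum_s\epsilon_s\nm{v_s}<\infty$. The system $(\epsilon_sv_s,\epsilon_s^{-1}p_s)$, indexed by the leaves, is biorthogonal. By Theorem~\ref{thm:order} and Proposition~\ref{prop:tree}, the group
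\[
G_n=\{x\in Z_n:p_s(x)\in\epsilon_s\Z\text{ for every leaf }s\text{ of }T_n\}
\]
has dimension $n$. It is line-free because $F_n$ is total. It is weakly closed in the closed subspace $Z_n$, and hence in $X$.

For the last assertion, let $Z$ be the closed linear span of $\bigcup_nZ_n$. Different trees use disjoint sets of terms of the basic sequence $(z_i)_i$. So the coordinate functionals of $Z_n$ extend to bounded functionals on $Z$ which vanish on $Z_{n'}$ for $n'\neq n$, and the extensions still satisfy \eqref{eq:null}. Let $G_\infty$ be the set of $x\in Z$ which satisfy the conditions defining $G_n$ for all $n$, with the functionals extended in this way. This is a weakly closed subgroup of $X$ containing every $G_n$. If $\R x\subseteq G_\infty$, then $p_s(x)=0$ for all leaves of all the trees, and by \eqref{eq:null} the same holds for all nodes. Then $x=0$, so $G_\infty$ is line-free.

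For each $n$, Proposition~\ref{prop:tree} and the Hahn--Banach theorem give $\xi_n\in Z_n^{**}$ of norm $2^{-n}$ which vanishes on $F_n^{(n-1)}$ but not at the functional $v_\emptyset^*$ of the $n$th tree. Let $u_n\in Z^*$ be the multiple of the extension of this functional for which $\xi_n(u_n|_{Z_n})=1$. By Proposition~\ref{prop:realise}, there is a continuous map $\Phi_n\colon\Omega\to G_n$ with $\nm{\Phi_n}\leq2^{1-n}$ and $|u_n\circ\Phi_n-t_n|\leq\frac14$. The map $\Phi=\sum_n\Phi_n$ is continuous, takes values in $G_\infty$, and satisfies $u_n\circ\Phi=u_n\circ\Phi_n$ for all $n$. By Lemma~\ref{lm:essential}, $G_\infty$ is strongly infinite-dimensional.
\end{proof}

\section{Closed subgroups of Hilbert space}\label{sec:hilbert}

By Theorem~\ref{thm:main}~(i), the groups in Theorem~\ref{thm:hilbert} cannot be cut out by linear functionals when $n\geq2$. We use instead homomorphisms which are continuous only on a subgroup. Write $L_p=L_p[0,1]$, and let $\Lambda$ be the closed subgroup of $L_2$ consisting of the integer-valued functions. Then
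\begin{equation}\label{eq:L1L2}
\nm x_{L_1}\leq\nm x_{L_2}^2\quad\text{for all }x\in\Lambda.
\end{equation}
For $a\in[0,1]$, let $\gamma(a)\in\Lambda$ be the indicator function of $[0,a]$, so that $\nm{\gamma(a)-\gamma(b)}_{L_2}^2=|a-b|$. For $k\geq0$, let $\cB_k$ be the additive group of maps $\Omega\to\Lambda$ generated by the maps $\gamma\circ h$, where $h\in\cH_k$ takes values in $[0,1]$. Each map in $\cB_0$ has finitely many values, and these are step functions.

\begin{lemma}\label{lm:expandhilbert}
Let $k\in\N$ and $\beta\in\cB_k$. There is a sequence $(\beta_m)_m\subseteq\cB_{k-1}$ such that $\sum_m\beta_m(z)=\beta(z)$ in $L_1$ for every $z\in\Omega$, and $z\mapsto(\beta_m(z))_m$ is bounded and continuous from $\Omega$ into $\ell_2(L_2)$. The first term can be any prescribed element of $\cB_{k-1}$.
\end{lemma}
\begin{proof}
By additivity, it suffices to prove the first assertion for $\beta=\gamma\circ h$. Take $h_m$ and $\psi_m$ from Lemma~\ref{lm:expand}, and put $\beta_m=\gamma\circ h_m-\gamma\circ h_{m-1}$. The partial sums $\gamma(h_m(z))$ converge to $\beta(z)$, and $\nm{\beta_m(z)}_{L_2}^2=|\psi_m(z)|$. So the map $z\mapsto(\beta_m(z))_m$ is bounded, and its coordinates and its norm are continuous. As $\ell_2(L_2)$ is a Hilbert space, the map is continuous. To obtain a prescribed first term $\beta'$, insert the two terms $\beta'$ and $-\beta'$ at the start of the sequence.
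\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hilbert}]
Fix $n\in\N$. For $1\leq k\leq n$, let $s(k)$ be the inner node $(1,\ldots,1)\in T_n$ of length $n-k$. Start with $\beta_\emptyset=\gamma\circ t_n$ and apply Lemma~\ref{lm:expandhilbert} level by level. This gives maps $\beta_s\in\cB_{n-|s|}$, $s\in T_n$, such that $(\beta_{sm})_m$ is an expansion of $\beta_s$ as in the lemma for every inner node $s$. By prescribing first terms, we arrange that
\begin{equation}\label{eq:spine}
\beta_{s(k)}=\gamma\circ t_k\quad\text{for }k=1,\ldots,n.
\end{equation}
For a leaf $s$, let $\Delta_s$ be the subgroup of $\Lambda$ generated by the finite set $\beta_s(\Omega)$. Its elements are integer-valued step functions over one finite partition of $[0,1]$, so $\Delta_s$ is countable, discrete and closed. Choose weights $\omega_s>0$, indexed by the inner nodes, such that
\begin{equation}\label{eq:weights}
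\sum_s\omega_s\sup_{z\in\Omega}\sum_m\nm{\beta_{sm}(z)}_{L_2}^2\leq4^{-n}.
\end{equation}

Let $H_n$ be the separable Hilbert space of families $x=(x_s)_{s\in T_n\setminus\{\emptyset\}}$ in $L_2$ for which
\[
\nm x^2=\sum_{|s|<n}\omega_s\sum_m\nm{x_{sm}}_{L_2}^2<\infty.
\]
For $1\leq l\leq n$, let $\pi_l$ be the orthogonal projection onto the coordinates of length $l$. The families with all coordinates in $\Lambda$ form a closed subgroup $\Lambda_n$ of $H_n$. By \eqref{eq:L1L2}, for $x\in\Lambda_n$ and an inner node $s$, the series $S_s(x)=\sum_mx_{sm}$ converges absolutely in $L_1$ and
\begin{equation}\label{eq:sum}
\nm{S_s(x)}_{L_1}\leq\omega_s^{-1}\nm{\pi_{|s|+1}x}^2.
\end{equation}
Thus $S_s\colon\Lambda_n\to L_1$ is a continuous homomorphism, and
\[
\Gamma_n=\{x\in\Lambda_n:x_s\in\Delta_s\text{ if }|s|=n,\text{ and }x_s=S_s(x)\text{ if }0<|s|<n\}
\]
is a closed subgroup of $H_n$. An element of $\Gamma_n$ is determined by its coordinates at the leaves, and these lie in discrete groups. Hence $\Gamma_n$ is totally disconnected.

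To see that $\dim\Gamma_n\leq n$, we show that the continuous injection
\[
J\colon\Gamma_n\to\Big(\prod_{|s|=n}\Delta_s\Big)\times\R^n,\qquad J(x)=\big((x_s)_{|s|=n},\nm{\pi_1x},\ldots,\nm{\pi_nx}\big),
\]
is an embedding. Suppose that $J(x^j)\to J(x)$. Assume that $1\leq l\leq n$ and that $x^j_s\to x_s$ in $L_1$ whenever $|s|=l$, as is the case for $l=n$. The sequence $(\pi_lx^j)_j$ is bounded, so it converges weakly to $\pi_lx$. Since $\nm{\pi_lx^j}\to\nm{\pi_lx}$, it converges in norm. If $l>1$, then \eqref{eq:sum} applied to $x^j-x$ shows that $x^j_s\to x_s$ in $L_1$ whenever $|s|=l-1$. By downward induction $\pi_lx^j\to\pi_lx$ for all $l$, that is, $x^j\to x$.

For the reverse inequality, define $\Phi_n(z)=(\beta_s(z))_{s\neq\emptyset}$. By Lemma~\ref{lm:expandhilbert} and \eqref{eq:weights}, $\Phi_n$ is a continuous map from $\Omega$ into $\Gamma_n$ with $\nm{\Phi_n}\leq2^{-n}$. The functions
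\[
u_{n,k}(x)=\int_0^1S_{s(k)}(x),\qquad k=1,\ldots,n,
\]
are continuous on $\Gamma_n$, and $u_{n,k}\circ\Phi_n=t_k$ by \eqref{eq:spine}. Lemma~\ref{lm:essential} gives $\dim\Gamma_n\geq n$.

Finally, let $\Gamma_\infty$ consist of the elements of the $\ell_2$-sum of the spaces $H_n$ whose $n$th component lies in $\Gamma_n$ for all $n$. This is a closed totally disconnected subgroup. The map $\Phi=(\Phi_n)_n\colon\Omega\to\Gamma_\infty$ is continuous, and $u_{n,n}$ applied to its $n$th component equals $t_n$. So $\Gamma_\infty$ is strongly infinite-dimensional by Lemma~\ref{lm:essential}. The spaces $H_n$ and their $\ell_2$-sum are all linearly isometric to $\ell_2$, which completes the proof.
\end{proof}

We close with two comments on Theorem~\ref{thm:order}.

\begin{remark}
The estimate $\nu(F)\leq\dim E\leq\ord F$ for the rational points holds without the assumption $\sum_i\nm{e_i}<\infty$. Indeed, replacing $(e_i,f_i)$ by $(N_i^{-1}e_i,N_if_i)$ for large integers $N_i$ changes neither $E$ nor $F$. In particular, for every Markushevich basis of $\ell_1$, the set of vectors with rational coefficients has dimension $\ord F$, where $F$ is the span of the coefficient functionals.
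\end{remark}

\begin{remark}
In general the numbers $\nu(F)$ and $\ord F$ do not determine $\dim G$. Let $e_i$ be $2^{-i}$ times the $i$th unit vector of $c_0$ or of $\ell_2$. In both cases $\nu(F)=0$ and $\ord F=1$. In $c_0$ the norm takes only countably many values on $G$, so $\dim G=0$. In $\ell_2$ the group $G$ is nondiscrete, so $\dim G=1$ by \cite{dgk}.
\end{remark}

\end{document}
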